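# Dipole Showers with Local Recoil and NLO Matching at Next-to-Leading Logarithmic Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a transverse-momentum-ordered dipole shower that keeps the Catani–Seymour kernels and subtraction terms, and hence the automated NLO matching built on them. Every emission after the first changes at most three existing partons. We prove that, at large $N_c$ and for every multiplicity, the shower reproduces the azimuthally averaged tree-level matrix elements in the limits required for next-to-leading logarithmic (NLL) accuracy. The result covers lepton, lepton–hadron and hadron collisions. A variant using only the $2\to3$ Catani–Seymour map does the same outside a class of hard-collinear configurations, which standard power counting places beyond NLL. We also prove that no choice of kernels can repair the usual colour-connected recoil, and that three is the smallest number of recoiling partons that leaves all earlier emissions undisturbed.

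## 1 Introduction

Predictions for collider measurements routinely combine next-to-leading order (NLO) calculations with parton showers, using the MC@NLO [1] or POWHEG [2] methods. The combination is particularly simple if the shower is built from the Catani–Seymour subtraction terms [3–5]. Plätzer and Gieseke used such a shower, ordered in transverse momentum and conserving momentum within each dipole, to automate both kinds of matching in Herwig++ [6].

Gluon recoil and empty phase space regions in dipole cascades were discussed early on [7]. Dasgupta et al. later showed that the recoil of standard dipole showers spoils NLL accuracy [8]. Two remedies were given in [9]. One keeps the recoil local and gives up ordering in transverse momentum. The other keeps the ordering and spreads the recoil over the event. Global recoil has since been developed in several showers [10–12], extended to hadron collisions [13], and taken to NNLL accuracy for event shapes [14]. Compatible matching schemes have followed [15], some with newly constructed subtraction terms [16,17].

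The work closest to ours is the jet-recoil scheme of [18]. It gives the recoil of a timelike shower to subsets of partons determined by angular ordering, and tests NLL accuracy numerically. To our knowledge, all existing NLL showers ordered in transverse momentum let an unbounded number of partons recoil.

In this paper we show that a bounded number is enough, and we determine that number. We take from [9,18] the idea that recoil belongs with the energetic partons around an emission. The new elements are a rule that selects at most three partons, a proof for all multiplicities that includes incoming partons, and two lower bounds.

| Recoil taken by | Outcome |
|---|---|
| The two colour-connected partons | Fails for any kernels (Theorem 3) |
| Two partons chosen by our rule | Correct up to hard-collinear coincidences (Theorem 2) |
| Up to three partons chosen by our rule | Correct in all NLL limits (Theorem 2), and minimal (Theorem 4) |

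We work with massless partons at large $N_c$ and, like [6], average collinear splittings over azimuth. All results are analytic.

Sec. 2 defines the shower and Sec. 3 its matching. Secs. 4 and 5 contain the theorems, and Sec. 6 discusses resummed observables. The appendix checks the limits used in the proofs.

## 2 Dipole Showers with Reassigned Recoil

### 2.1 Starting the Shower

The shower starts from a Born configuration at a scale $Q$, with a large-$N_c$ colour flow. All colour chains are evolved in one common sequence of decreasing $p_\perp$. The coupling is $\alpha_s(p_\perp)$ at two loops in the CMW scheme [19].

Energies and angles refer to the Born centre-of-mass frame, or to the Breit frame in deep inelastic scattering. For incoming and outgoing partons alike we write

$$p_l=E_l(1,\mathbf n_l),\qquad \theta_{lm}=|\mathbf n_l-\mathbf n_m|,\qquad 2p_l\cdot p_m=E_lE_m\theta_{lm}^2 .$$

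### 2.2 Generating an Emission

A colour dipole $(i,j)$ proposes a momentum $k=\omega(1,\mathbf n)$ according to the Catani–Seymour kernels and maps [3]. With $\theta_l=|\mathbf n-\mathbf n_l|$,

$$k=\xi_ip_i+\xi_jp_j+k_\perp,\qquad \xi_i=\frac{\omega}{E_i}\frac{\theta_j^2}{\theta_{ij}^2},\qquad p_\perp=\omega\,\frac{\theta_i\theta_j}{\theta_{ij}} . \tag{1}$$

For a final-final dipole with emitter $i$, the probability is

$$dP=\frac{\alpha_s}{2\pi}\frac{dp_\perp^2}{p_\perp^2}\,d\xi_i\,\frac{d\phi}{2\pi}\Big(1-\frac{\xi_j}{1-\xi_i}\Big)V,\qquad \xi_i+\xi_j<1. \tag{2}$$

For gluon emission,

$$V=\frac{N_c}{2}\Big[\frac{2}{\xi_i+\xi_j}-2+h\Big],$$

with $h=\xi_i$ for a quark emitter and $h=\xi_i(1-\xi_i)$ for a gluon emitter. The gluon kernel is written so that a soft gluon always enters the dipole that radiated it. Symmetrising in the two gluons returns the usual form.

The first emission off the Born configuration is completed with the standard map. For every later emission we keep $k$ and the flavour and colour assignment, but choose the recoiling partons afresh.

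### 2.3 Choosing the Recoiling Partons

Let $c\in\{i,j\}$ be the dipole end nearer in angle to $k$, and put $\theta=\theta_c$. Rank the outgoing partons by energy, and rank incoming partons above all of them.

1. Start at $a=c$ with search radius $\theta$. If a parton of higher rank lies within this radius of $a$, move to the highest-ranked one, halve the radius and repeat. The final $a$ is the *leader*.
2. If $a$ is outgoing, set $r=a$ and let $b$ be the parton that maximises $p_a\cdot p_b$.
3. If $a$ is incoming, set $b=a$. In colour-singlet production, $r$ is the singlet system. Otherwise $r$ is the outgoing parton with the largest product of energy and angle to the nearest incoming parton.

With $N$ partons present, step 1 guarantees that

$$\theta_a<3\theta,\qquad\text{no parton within }2^{-N}\theta\text{ of }a\text{ outranks }a. \tag{3}$$

For example, a gluon emitted between two soft gluons at very different rapidities is led by the hard parton of its jet.

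In the **two-parton scheme** the recoiling system is $A=\{r\}$. For the **three-parton scheme**, define

$$\delta=\frac{p_\perp}{E_r},\qquad \rho=\begin{cases}\sqrt{\delta\,\theta}& a\text{ outgoing},\\ \sqrt{\delta}& a\text{ incoming}.\end{cases} \tag{4}$$

If $r$ and an outgoing parton $r'\ne b$ are each other's nearest neighbours in angle, and $\theta_{rr'}<\rho$, we take $A=\{r,r'\}$. Otherwise $A=\{r\}$.

### 2.4 Finishing the Emission

Let $P$ be the total momentum of $A$. We set

$$y=\frac{P\cdot k}{p_b\cdot(P-k)},\qquad P'=P+yp_b-k,\qquad p_b'=(1\mp y)\,p_b, \tag{5}$$

with the upper sign for outgoing $b$. This conserves momentum and gives $P'^2=P^2$. For a single parton $r$ it is exactly the inverse Catani–Seymour map for the pair $(r,b)$, which need not be colour connected. For a composite $A$ it is the map for a massive emitter [20].

A pair $\{r,r'\}$ is taken from $P$ to $P'$ by a boost along $\mathbf P$ followed by the smallest rotation. The decay products of a singlet follow by pure boosts through its rest frame. No other momentum changes, and incoming partons stay on the beam axis.

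The emission is vetoed if $p_b\cdot(P-k)\le0$, if an outgoing $b$ would lose all its energy, or if an incoming $b$ would exceed the beam momentum.

## 3 NLO Matching

### 3.1 Subtractive Matching

We use the notation of [6]. The Born, virtual and integrated subtraction terms are collected in $|\mathcal M_{BV}|^2$, the real emission term is $|\mathcal M_R|^2$, and the dipoles are $\mathcal D_\alpha$. Let $S[u]$ be the shower average of an observable $u$. The matched cross section is

$$\sigma[u]=\int d\phi_n\,|\mathcal M_{BV}|^2S[u](p_n)+\int d\phi_{n+1}\Big(|\mathcal M_R|^2-\sum_\alpha\mathcal D_\alpha\Big)S[u](q_{n+1}). \tag{6}$$

The first emission uses the kernels and maps of the subtraction. Up to the usual power corrections in the shower cutoff,

$$\int d\phi_n|\mathcal M_B|^2\big(S[u]-u\big)=\sum_\alpha\int d\phi_{n+1}\,\mathcal D_\alpha\big[u(q_{n+1})-u(p_n^\alpha)\big]+\dots,$$

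where the omitted terms are of relative order $\alpha_s^2$. Inserting this in (6) cancels the terms $\mathcal D_\alpha u(q_{n+1})$ and leaves the NLO cross section. The new recoil first acts at relative order $\alpha_s^2$. It is infrared safe by Theorem 1, applied to one unresolved emission.

No subtraction term, integrated dipole or event weight therefore has to change. As for any large-$N_c$ shower, subleading colour and spin correlations in the first emission need separate treatment [21]. That treatment is also unaffected.

### 3.2 Matching with Matrix Element Corrections

Here the first emission is generated with the kernels of [6],

$$dP_\alpha=\frac{\mathcal D_\alpha}{\sum_\beta\mathcal D_\beta}\,\frac{d\sigma_R}{d\sigma_B+d\sigma_{\rm screen}} . \tag{7}$$

The same argument applies, since the new recoil again begins with the second emission.

In both methods we continue the shower from the $p_\perp$ of the matched emission. The colour flow is drawn, with its large-$N_c$ weight, from those that contain the radiating dipole. In soft and collinear limits (7) tends to the shower kernel, and the second term of (6) is power suppressed at our accuracy in colour and spin. The limits established next therefore hold for the matched showers too.

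## 4 Results for Multiple Emissions

### 4.1 Notation

The matrix element criterion of [9] requires the correct squared tree amplitude whenever every pair of emissions is far apart in the Lund plane. To make this precise, consider a sequence of shower histories with a fixed number of emissions, all with $p_\perp/Q\to0$. The Born configuration is fixed, with hard and well separated partons.

After passing to a subsequence, all ratios of energies and angles have limits in $[0,\infty]$. We write $x\ll y$, $x\lesssim y$, $x\sim y$ and $x\approx y$ when $x/y$ tends to zero, to a finite number, to a finite non-zero number and to one, respectively.

Each emission is required to satisfy three conditions.

- **(G1)** $\theta\lesssim\theta_{ij}$.
- **(G2)** $\theta_m\gtrsim\theta$ for every existing parton $m$.
- **(G3)** Soft emissions are gluons, and the momentum fraction $z$ of a collinear splitting does not tend to zero.

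Here $z=1-\omega/E_c$ for outgoing $c$, and $z=E_c/(E_c+\omega)$ for incoming $c$. The excluded regions carry no logarithm. For instance, violating (G1) or (G2) by a factor $K$ has a probability of order $\alpha_s/K^2$ per unit $\ln p_\perp$. By (1) and (G1), $p_\perp\sim\omega\theta$.

A history is *separated* if, in addition, each emission is of one of two types.

- **Type C:** $c$ is the only parton with $\theta_m\lesssim\theta$.
- **Type S:** at least two partons have $\theta_m\lesssim\theta$, and all of these have $E_m\gg\omega$.

This is separation in the Lund plane. To see it, define $\kappa_{lm}=\min(E_l,E_m)\,\theta_{lm}$. We show below that ordering implies

$$\kappa_{lm}\gtrsim p_\perp\quad\text{for all existing pairs}. \tag{8}$$

If an emission is of neither type, two partons lie within $O(\theta)$ of it and one of them has energy $\lesssim\omega$. By (8) that pair has $\theta_{lm}\sim\theta$ and $\kappa_{lm}\sim p_\perp$, so it sits at a finite Lund distance from $k$.

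Finally, a parton $m\ne r$ is a *twin* of $r$ if $\theta_{rm}\lesssim\delta$.

### 4.2 Stability of Earlier Emissions

**Theorem 1.** *In a separated history of the three-parton scheme, no emission is vetoed. An emission of type C replaces $c$ by a collinear splitting with fraction $z$. Apart from this splitting, all existing partons obey*

$$E_l'\approx E_l,\qquad |\mathbf n_l'-\mathbf n_l|\ll\theta_l,\qquad |(\mathbf n_l'-\mathbf n_m')-(\mathbf n_l-\mathbf n_m)|\ll\theta_{lm}. \tag{9}$$

*The last relation also holds for $l=c$. The same is true in the two-parton scheme as long as $r$ has no twin. A twin occurs only if $r$ comes from a hard-collinear splitting whose scale is commensurate with $p_\perp$.*

*Proof.* We use induction on the emissions and establish (8) along the way. The first emission is a standard soft or collinear splitting among hard, isolated partons, for which the statements hold. For a later emission, (3) and (G2) give $\theta_a\sim\theta$.

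*Size of the recoil for an outgoing leader.* Some parton has energy $\sim Q$ and lies at a finite angle from $a$. Hence $E_b\sim Q$ and $\theta_{ab}\sim1$.

In type C we have $a=c$ and $\rho\lesssim\theta$, so $A=\{c\}$. In type S we have $\delta\ll\rho\ll\theta$, so by (3) a partner $r'$ is no more energetic than $r$. In both cases

$$P\cdot k\sim E_r\omega\theta^2,\qquad p_b\cdot(P-k)\sim E_rQ,$$

where (G3) is used in type C. Thus $yE_b\sim\omega\theta^2\ll Q$. There is no veto, and $b$ is only rescaled by $1+o(1)$.

In type C, (5) gives $E_c'\approx zE_c$ and

$$E_c'(\mathbf n_c'-\mathbf n_c)=-\omega(\mathbf n-\mathbf n_c)+O(\omega\theta^2).$$

This is a collinear splitting with opening angle $\theta/z$. In type S, the shift $yp_b-k$ is $O(\omega)$ along $\mathbf P$ and $O(p_\perp)$ transverse to it. So $|\mathbf P|$ changes by a relative amount $O(\omega/E_r)\to0$, and its direction turns by $O(\delta)\ll\theta$.

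*Size of the recoil for an incoming leader.* Now $E_r\sim Q$ and $p_a\cdot P\sim Q^2$, so (5) gives $yE_a=\omega+O(\omega\theta)$. In type C this is the collinear splitting $E_a'\approx E_a/z$, whose upper limit on $E_a'$ is already imposed by the kernel. In type S the change of $E_a$ is negligible.

All components of $P'-P$ are $O(p_\perp)$. A singlet therefore undergoes a vanishing boost. A partonic $A$ lies at a finite angle from $k$ and turns by $O(\delta)\ll1$.

*No twin.* If $A=\{r\}$ and $r$ has no twin, then $r$ turns by $O(\delta)\ll\theta_{rm}$ for every $m$, and (9) follows. This includes type C with an outgoing leader, where $\delta\lesssim\theta$. It also proves the statement for the two-parton scheme.

*There is at most one twin.* A twin has $E_m\lesssim E_r$. For an outgoing leader this follows from (3) and $\delta\ll\theta$, and for an incoming leader from $E_r\sim Q$. Then (8), which reads $E_m\theta_{rm}\gtrsim E_r\delta$, forces

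$$E_m\sim E_r,\qquad \theta_{rm}\sim\delta\ll1 .$$

Let $k_*$ be the later of $r$ and $m$ to have been emitted, with energy $\omega_*$ and angle $\theta_*$. By the induction hypothesis, angles and energies have since changed only by finite factors. Condition (G2) gives $\theta_*\lesssim\delta$. Ordering gives $\omega_*\theta_*\gtrsim p_\perp\sim\omega_*\delta$. Hence $\theta_*\sim\delta$, and $k_*$ had a parton of commensurate energy within $O(\theta_*)$. It was therefore a hard splitting of type C at a scale $\sim p_\perp$.

If there were two twins, the same argument would apply to the last of the three partons to be emitted. It would have had two such partons within $O(\theta_*)$, which neither type allows.

*Recoil of a pair.* If $r$ has a twin, the two are mutual nearest neighbours at an angle $\sim\delta\ll\rho$, so they form $A$. All other partons are then at angles $\gg\delta$. If a pair is formed without a twin, then $\theta_{rr'}\gg\delta$, and all other partons are at least $\theta_{rr'}$ away from both members.

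The pair undergoes a boost of vanishing rapidity along $\mathbf P$ and a rotation by $O(\delta)$. Its energies and $\mathbf n_r-\mathbf n_{r'}$ change by relative amounts $o(1)$. Each member moves by $O(\delta)+o(\theta_{rr'})$, which in both cases is negligible compared with its distance to any other parton. This proves (9).

*The ordering bound.* Existing $\kappa_{lm}$ change only by finite factors. If $\theta_m\sim\theta$, then $E_m\gtrsim\omega$ and $\kappa_{km}\sim p_\perp$. If $\theta_m\gg\theta$, then $\omega\theta_m\gg p_\perp$ and $E_m\theta_m\gtrsim\kappa_{cm}\gtrsim p_\perp$. So (8) holds for the next emission. ∎

### 4.3 Comparison with Tree-Level Matrix Elements

We use the factorisation of colour-ordered tree amplitudes [22]. Adding a parton of type S or C multiplies the cross section by

$$dP_S=\frac{N_c\alpha_s}{2\pi^2}\frac{d^3k}{\omega\,p_\perp^2},\qquad dP_C=\frac{\alpha_s}{2\pi}\frac{d\theta^2}{\theta^2}\frac{d\phi}{2\pi}\,dz\,\hat P(z), \tag{10}$$

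respectively. Here $\hat P$ is the splitting function, multiplied by the ratio of parton densities for an incoming leg. For type S in a narrow cluster, this is the soft limit of the cluster's collinear splitting amplitude.

**Theorem 2.** *For any number of emissions, the separated histories of the three-parton scheme reproduce the large-$N_c$, azimuthally averaged tree-level cross section. The same holds for the two-parton scheme unless a hard-collinear splitting has a scale commensurate with that of another emission.*

*Proof.* Take a configuration whose emissions are pairwise separated in the Lund plane. Let $k$ be the softer member of a pair with the smallest $\kappa$. Suppose two other partons lay within $O(\theta)$ of $k$, one of them with energy $\lesssim\omega$. Minimality would force that energy to be $\sim\omega$ and the mutual angles to be $\sim\theta$, contradicting separation. So $k$ is of type S or C.

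Removing $k$ and iterating expresses the cross section as a product of factors (10). By (8), the last emission of any separated history has the smallest $\kappa$ up to a finite factor. The separated histories leading to the configuration are therefore these removal sequences, read backwards.

The shower generates each step with the factor (10), as checked in App. A.1. By Theorem 1, later steps leave its logarithmic coordinates unchanged in the limit.

The sequences differ in the order of emissions with commensurate scales. App. A.2 shows that neither the scales nor the factors depend on this order. Exactly one order thus has decreasing $p_\perp$, and the configuration is generated once, with the correct weight. ∎

## 5 Results on the Limits of Locality

### 5.1 Colour-Connected Recoil

The failures found in [8,9] concern particular kernels. One might hope to remove them with matrix element corrections, but this is impossible.

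Consider any shower ordered in the $p_\perp$ of (1) that conserves momentum within the radiating colour dipole,

$$p_i'=a_ip_i+b_ip_j-fk_\perp,\qquad p_j'=a_jp_i+b_jp_j-(1-f)k_\perp , \tag{11}$$

with $p'_{i,j}\to p_{i,j}$ in the soft limit. The share $f\in[0,1]$ may be random and may depend on the whole event. This class contains the final-state shower of [6], for which $f$ is $0$ or $1$.

**Theorem 3.** *Whatever its kernels, such a shower leaves an open set of separated configurations of $e^+e^-\to qg_1g_2g_3\bar q$ empty.*

*Proof.* Take three soft gluons, strongly ordered in rapidity along the colour chain. Let their transverse momenta be close to

$$\mathbf k_1=\lambda(-3,3),\qquad \mathbf k_2=\lambda(4,0),\qquad \mathbf k_3=\lambda(-3,-3).$$

Then $|\mathbf k_1|,|\mathbf k_3|>|\mathbf k_2|$, while for $l=1,3$

$$|\mathbf k_l+\tfrac12\mathbf k_2|,\quad |\mathbf k_l+\mathbf k_2|,\quad |\mathbf k_1+\mathbf k_2+\mathbf k_3|\ <\ |\mathbf k_2| . \tag{12}$$

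In this limit, an emission has the scale $|\mathbf k|$, and undoing it adds $f\mathbf k$ and $(1-f)\mathbf k$ to its neighbours (App. A.3).

First consider a two-gluon state $(\mathbf u,\mathbf v)$ that has to be produced at scales of at least $t$, and suppose $|\mathbf u|<t$. Then $\mathbf v$ was emitted last, so $|\mathbf v|\ge t$. The preceding gluon must satisfy $|\mathbf u+f\mathbf v|\ge|\mathbf v|\ge t$ for some $f\in[0,1]$. By convexity of the norm,

$$|\mathbf u+\mathbf v|\ge t. \tag{13}$$

Suppose $g_2$ was emitted last, so that $t=|\mathbf k_2|$. One neighbour receives at least half of $\mathbf k_2$. By (12) and convexity, its transverse momentum is then below $t$. The sum of the two is $\mathbf k_1+\mathbf k_2+\mathbf k_3$, which violates (13).

Suppose $g_1$ was emitted last, so that $t=|\mathbf k_1|>|\mathbf k_2|$. The preceding state is $(\mathbf k_2+f\mathbf k_1,\mathbf k_3)$ for some $f\in[0,1]$. By (12) and convexity, its first member and its sum both have norm at most $|\mathbf k_2|<t$. This again violates (13). The case of $g_3$ is symmetric.

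All these inequalities have a finite margin, so the corrections to the limit do not affect them. ∎

The true cross section in this region is the independent-emission one. At fixed $\lambda$, the three rapidity integrals make the missing term of order $\alpha_s^3\ln^3(Q/\lambda)$, an NLL contribution.

### 5.2 Two Recoiling Partons

**Theorem 4.** *No momentum-conserving map that changes at most two existing partons satisfies (9) in all separated histories.*

*Proof.* In $e^+e^-\to q\bar q$, let both partons split with hard momentum fractions and opening angles $\sim\epsilon\ll1$. Then add a central gluon with $\omega\sim\epsilon Q$. This history is separated.

Suppose at most one parton in each pair changes. By (9) it turns by $o(\epsilon)$ and its energy changes by $o(Q)$. Its momentum transverse to the jet axis changes by $o(\epsilon Q)$, which cannot balance the gluon.

Suppose instead that both changed partons belong to one pair. Their squared invariant mass is $\sim\epsilon^2Q^2$. It must equal that of the new pair together with the gluon, which by (9) is $\gtrsim\epsilon Q^2$. This is impossible. ∎

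## 6 Results for Resummed Observables

The theorems concern fixed but arbitrary multiplicity. The step to resummed distributions uses the standard power counting at $\alpha_sL\sim1$, where $L$ is the large logarithm. It is not a rigorous bound on the remainder.

For recursively infrared and collinear safe global observables, the NLL distribution is $\Sigma(v)=e^{-R(v)}\mathcal F$ [23]. The radiator $R$ integrates the single-emission density over the region where the observable exceeds $v$. The function $\mathcal F$ accounts for several soft-collinear emissions at widely separated rapidities.

The derivation in [23] has three inputs:

- Separated emissions follow the factorised matrix elements. For our shower this is Theorem 2.
- Virtual corrections follow from unitarity, which the shower respects.
- Pairs at finite Lund distance enter only through the CMW coupling, which we have adopted.

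The configurations defining $\mathcal F$ contain no hard-collinear splitting, so both schemes reproduce $\mathcal F$ term by term. The same holds for the energy-ordered soft gluons that generate non-global logarithms [24].

Deflections do not accumulate with the total multiplicity. A recoiling system is deflected only by emissions in the primary Lund plane of its own leader, or of a beam. There are $\nu=O(\alpha_sL)$ of these per unit $\ln p_\perp$, so the hardest few dominate.

It remains to estimate the effect of twins in the two-parton scheme. Let a collinear splitting have relative transverse momentum $\boldsymbol\kappa$, and let its softer daughter carry the fraction $\zeta\le\frac12$. A later, wider emission with transverse momentum $\mathbf k$ deflects the harder daughter, which gives

$$\boldsymbol\kappa\to\boldsymbol\kappa+\zeta\,\mathbf k,\qquad |\mathbf k|\le|\boldsymbol\kappa| .$$

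The azimuthal average of the shift in $\ln\kappa$ vanishes. To leading order in $\zeta$, its mean square is

$$\nu\int_0^\kappa\frac{dk}{k}\,\frac{\zeta^2k^2}{2\kappa^2}=\frac{\nu\zeta^2}{4}.$$

The boundary of the vetoed region is therefore displaced by $O(\zeta)$, and

$$\delta R\sim\alpha_s\int_0^{1/2}\frac{d\zeta}{\zeta}\,O(\zeta)=O(\alpha_s).$$

This is an NNLL term. If the softer daughter recoils instead, as it can with colour-connected recoil, the displacement is $O(1)$ for all $\zeta$. The same integral then gives the known $O(\alpha_sL)$ error.

## 7 Conclusions

Ordering in transverse momentum does not require global recoil. The dipole shower and automated matching of [6] satisfy the NLL matrix element criterion once the recoil of each later emission is given to at most three suitably chosen partons. The kernels and subtraction terms stay as they are. Three partons are needed to leave every earlier emission undisturbed, while two suffice for NLL resummation by the usual power counting. Sharing the recoil between the colour-connected pair fails for any kernels.

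We have not implemented the algorithm, and all-order numerical tests like those of [9] remain to be done. Quark masses, subleading colour and the NNLL terms available with global recoil [14] are not included. For spin correlations the three-parton scheme is the natural starting point, since it preserves the azimuths of hard-collinear splittings.

## Appendix A: Validation of the Limits

### A.1 Shower Splitting Kernels

Let $\bar c$ be the far end of the dipole. By (1) and (G1), $\xi_c\lesssim\omega/E_c$, with asymptotic equality in type C. For the far end,

$$\xi_{\bar c}=\frac{\omega}{E_{\bar c}}\frac{\theta^2}{\theta_{ij}^2}.$$

If $\theta_{ij}\sim\theta$, the emission is of type S and $\omega\ll E_{\bar c}$. If $\theta_{ij}\gg\theta$, then (8) gives $\xi_{\bar c}\lesssim\theta/\theta_{ij}$. In both cases $\xi_{\bar c}\to0$.

If also $\xi_c\to0$, the two emitter assignments in (2) add up to

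$$\frac{N_c\alpha_s}{2\pi}\frac{dp_\perp^2}{p_\perp^2}\,d\ln\xi_i\,\frac{d\phi}{2\pi}\,\frac{\xi_i+\xi_j}{\xi_i+\xi_j}=dP_S .$$

For a soft emission of type C, this is the soft limit of $dP_C$.

If $\xi_c\sim1$, the assignment with emitter $\bar c$ is suppressed by $\xi_{\bar c}$. The terms with emitter $c$, summed over its dipoles, give $dP_C$. The kernels with incoming ends have the same two limits by construction [3,5].

### A.2 Exchange of Commensurate Emissions

Let $k_1,k_2$ be consecutive emissions with commensurate scales. Denote their angles to their near ends by $\vartheta_1,\vartheta_2$, and their mutual angle by $\theta_{12}$.

We first show that $\theta_{12}\gg\min(\vartheta_1,\vartheta_2)$. Otherwise (G2) gives $\vartheta_2\sim\theta_{12}\lesssim\vartheta_1$, so $\omega_1\lesssim\omega_2$. Then $k_2$ must be of type C with $c=k_1$, which forces $\vartheta_1\sim\vartheta_2$. But the near end of $k_1$ would then also lie within $O(\vartheta_2)$, a contradiction.

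A hard-collinear splitting has an angle much smaller than $\theta_{12}$. For $k_2$ this follows from the definition of type C. For $k_1$, the alternative would make $k_2$ much harder than its own near end. The other emission thus sees the two daughters as their parent. The scale and density of the splitting itself do not depend on its colour neighbours, so the order is immaterial.

For two soft gluons, the order can matter only if $k_1$ is emitted from $(i,j)$ and $k_2$ from, say, $(k_1,j)$. By (1),

$$\frac{p_\perp(k_2;i,j)}{p_\perp(k_2;k_1,j)}=\frac{p_\perp(k_1;i,j)}{p_\perp(k_1;i,k_2)}=\chi\equiv\frac{\theta_{i2}\theta_{1j}}{\theta_{12}\theta_{ij}} .$$

Ptolemy's inequality gives

$$|\chi-1|\le\frac{\theta_{i1}\theta_{2j}}{\theta_{12}\theta_{ij}} .$$

Condition (G1) implies $\theta_{12},\theta_{2j}\lesssim\theta_{1j}$ and $\theta_{i1},\theta_{1j}\lesssim\theta_{ij}$. If $\vartheta_1\ll\theta_{12}$, then $\vartheta_1=\theta_{i1}$. If $\vartheta_2\ll\theta_{12}$, then $\vartheta_2=\theta_{2j}$. Either way $\chi\to1$. Both scales, and by (10) both densities, are independent of the order.

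### A.3 Undoing an Emission at Large Rapidity Separation

Let $p_i',k,p_j'$ be strongly ordered in rapidity, with transverse momenta $O(|\mathbf k|)$ relative to the jet axis. Write $s=2p_i\cdot p_j$, and let $s_{ik},s_{kj},s_{ij}$ be the invariants after the emission.

Momentum conservation gives $\xi_i+\xi_j=(s_{ik}+s_{kj})/s\to0$. The mass-shell conditions in (11) are

$$a_ib_i=f^2\xi_i\xi_j,\qquad a_jb_j=(1-f)^2\xi_i\xi_j .$$

Hence $a_i,b_j\to1$ and $b_i,a_j=O(\xi_i\xi_j)$, uniformly in $f$. It follows that $s_{ik}\approx\xi_js$, $s_{kj}\approx\xi_is$ and

$$p_\perp^2\approx\frac{s_{ik}s_{kj}}{s_{ij}}\approx|\mathbf k|^2 .$$

Eliminating $k_\perp$ expresses $p_i'+fk$ and $p_j'+(1-f)k$ in terms of $p_i$ and $p_j$, through a matrix that tends to the identity. The transverse components obey the rule used in Theorem 3, and the large light-cone components are preserved. The two-gluon states met there have non-vanishing transverse momenta, so they remain strongly ordered in rapidity.
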